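\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\degen}{\mathrm{degen}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}

\title{A Simple Proof of Nearly Instance Optimal\\ Sparse Matrix Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
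Suppose we can multiply vectors by an unknown matrix $\bv{A}\in\R^{m\times n}$ and by its transpose, and we want to approximate $\bv{A}$ by a matrix with a prescribed sparsity pattern $\bv{S}$. Musco and Ramesh recently showed that the cost of this task is governed by the \emph{degeneracy}, $d$, of the pattern. Their main theorem is that $O(\frac{d}{\epsilon\delta}\log(m+n))$ non-adaptive products give a $(1+\epsilon)$-optimal approximation with probability $1-\delta$.

We give a short, elementary proof of this theorem. Our algorithm repeatedly adds a CountSketch estimate of the residual to its current approximation. The analysis consists of one variance calculation and the fact that an integer matrix of Frobenius norm less than one is zero. It needs no layering of the pattern, masked queries, least squares, or random matrix theory. It also gives the stronger bound $O(d\log(m+n)+\frac{d}{\epsilon\delta})$.
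\end{abstract}

\section{Introduction}
Many matrices are much cheaper to apply than to write down. The Hessian of a large model is one example \cite{Pearlmutter}, and the inverse of a well-conditioned sparse matrix is another. This has led to a study of how many matrix-vector products (``matvecs''), $\bv{x}\mapsto\bv{A}\bv{x}$ or $\bv{y}\mapsto\bv{A}^T\bv{y}$, it takes to build an explicit, structured substitute for such a matrix $\bv{A}\in\R^{m\times n}$ \cite{AmselStructured,HalikiasTownsend,HMT}. For a family $\mathcal{F}$ of structured matrices, the usual target is some $\tilde{\bv{B}}\in\mathcal{F}$ with
\begin{align}
\label{eq:goal}
\|\bv{A}-\tilde{\bv{B}}\|_F\le(1+\epsilon)\cdot\min_{\bv{B}\in\mathcal{F}}\|\bv{A}-\bv{B}\|_F.
\end{align}

\subsection{Sparse Matrix Approximation}
We take $\mathcal{F}$ to be the matrices that vanish wherever a known \emph{sparsity pattern} $\bv{S}\in\{0,1\}^{m\times n}$ does. The minimizer in \eqref{eq:goal} is then the entrywise product $\bv{S}\circ\bv{A}$.

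Early work treated diagonal patterns \cite{BKS}, or used graph coloring to recover matrices that lie in $\mathcal{F}$ exactly \cite{ColemanVerma,CPR}. For patterns with at most $s$ ones per row, Amsel et al.\ \cite{AmselFixed} achieve \eqref{eq:goal} with $O(s/\epsilon)$ Gaussian queries by solving a least squares problem for each row. Gallmeier and Otto \cite{GallmeierOtto} extend that method to rows in prescribed subspaces. Row sparsity can greatly overestimate the cost, however: a single full row makes $s=n$, although one product with $\bv{A}^T$ reads it.

Musco and Ramesh \cite{MuscoRamesh} obtained a bound that is nearly tight for every pattern, in terms of the pattern's degeneracy. Their proof, the only one we know of, has three parts. A halving argument sorts the rows and columns into $O(\log(m+n))$ layers. Each layer receives its own Gaussian queries, masked to hide the earlier layers. Finally, each row and column is fit by least squares, and its error is bounded using the analysis of \cite{AmselFixed}, which rests on the mean of the inverse Wishart distribution.

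\subsection{Our Contributions}
We prove the theorem of Musco and Ramesh without any of these three parts. We first recall their parameter.

\begin{definition}[Degeneracy \cite{MuscoRamesh}]
\label{def:degen}
The \emph{degeneracy} of a non-zero pattern $\bv{S}$, written $\degen(\bv{S})$, is the least integer $d$ for which $\bv{S}$ can be reduced to an empty matrix by repeatedly deleting a row or column that has at most $d$ remaining ones.
\end{definition}

\begin{theorem}[Upper Bound]
\label{thm:upper}
Let $\bv{S}\in\{0,1\}^{m\times n}$ be non-zero and let $\epsilon,\delta\in(0,1)$. There is a polynomial time algorithm that, for any $\bv{A}\in\R^{m\times n}$, makes
\begin{align*}
O\left(\degen(\bv{S})\cdot\log(m+n)+\frac{\degen(\bv{S})}{\epsilon\delta}\right)
\end{align*}
non-adaptive matvec queries to $\bv{A}$ and $\bv{A}^T$, and outputs $\tilde{\bv{B}}=\bv{S}\circ\tilde{\bv{B}}$ such that, with probability at least $1-\delta$,
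\begin{align*}
\|\bv{A}-\tilde{\bv{B}}\|_F\le(1+\epsilon)\cdot\|\bv{A}-\bv{S}\circ\bv{A}\|_F.
\end{align*}
\end{theorem}

This implies the main theorem of \cite{MuscoRamesh}, which is the same statement with $O(\frac{\degen(\bv{S})}{\epsilon\delta}\cdot\log(m+n))$ queries. Musco and Ramesh also prove the following lower bound. Their argument for it is already short, and we include it only so that the whole characterization can be read in one place.

\begin{theorem}[Lower Bound \cite{MuscoRamesh}]
\label{thm:lower}
Consider any algorithm, possibly adaptive and randomized, that makes fewer than $\degen(\bv{S})$ matvec queries, and any finite $C$. There is an input $\bv{A}$ on which its output $\tilde{\bv{B}}$ satisfies $\|\bv{A}-\tilde{\bv{B}}\|_F\le C\cdot\|\bv{A}-\bv{S}\circ\bv{A}\|_F$ with probability zero.
\end{theorem}

\begin{remark}
Our building blocks are standard. CountSketch and its variance bound are due to Charikar, Chen, and Farach-Colton \cite{CCF}. Coleman and Verma \cite{ColemanVerma} divide a pattern between products with $\bv{A}$ and products with $\bv{A}^T$. The division we use is the familiar low out-degree orientation given by a degeneracy ordering \cite{ChrobakEppstein,MatulaBeck}. Estimating the residual from a fresh sketch is common in sparse recovery \cite{GLPS}, and \cite{MuscoRamesh} also draws fresh queries in every round. Price's set query algorithm \cite{Price} estimates a vector on a known support with the same aim as ours, namely that entries on the support should contribute no error at all. He achieves this by peeling a random hypergraph. What we add is the observation that a linear iteration with integer coefficients achieves it automatically, as a consequence of the variance bound.
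\end{remark}

\subsection{Paper Structure}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:recovery} recalls the proof of Theorem~\ref{thm:lower}. The proof of Theorem~\ref{thm:upper} is in Section~\ref{sec:approximation} and does not depend on Section~\ref{sec:recovery}.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}
\noindent\textbf{Matrices and Norms.} A matrix $\bv{X}$ has entries $X_{i,j}$, of which $\nnz(\bv{X})$ are non-zero, and $\|\bv{X}\|_F^2=\sum_{i,j}X_{i,j}^2$. We say that $\bv{X}$ is \emph{supported on} $\bv{S}$ if $\bv{S}\circ\bv{X}=\bv{X}$. If $\bv{X}$ and $\bv{Y}$ have disjoint supports, then $\|\bv{X}\pm\bv{Y}\|_F^2=\|\bv{X}\|_F^2+\|\bv{Y}\|_F^2$. Throughout, $\bv{S}\neq\bv{0}$ and $d=\degen(\bv{S})$.

\medskip
\noindent\textbf{CountSketch.} An $n\times q$ \emph{CountSketch} is a random matrix whose $j^\text{th}$ row has the entry $\sigma_j$ in column $h(j)$ and zeros elsewhere. The signs $\sigma_j\in\{-1,1\}$ and the positions $h(j)\in\{1,\ldots,q\}$ are uniform and mutually independent.

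\subsection{Problem Formulation}
An algorithm knows $\bv{S}$ and pays one query for each product $\bv{A}\bv{x}$ or $\bv{A}^T\bv{y}$. It is \emph{non-adaptive} if it fixes all of its query vectors before seeing any response. As in \cite{MuscoRamesh}, we distinguish two tasks.

\begin{problem}[Recovery]
\label{prob:recovery}
Output $\bv{A}$, under the promise that it is supported on $\bv{S}$.
\end{problem}

\begin{problem}[Approximation]
\label{prob:approximation}
For arbitrary $\bv{A}$, output a matrix $\tilde{\bv{B}}$ supported on $\bv{S}$ with $\|\bv{A}-\tilde{\bv{B}}\|_F\le(1+\epsilon)\|\bv{A}-\bv{S}\circ\bv{A}\|_F$.
\end{problem}

\section{Lower Bound for Sparse Matrix Recovery}
\label{sec:recovery}
When $\bv{A}$ is supported on $\bv{S}$, any finite approximation factor forces $\tilde{\bv{B}}=\bv{A}$. It is therefore enough to prove a lower bound for Problem~\ref{prob:recovery}. We follow the equation count of \cite{MuscoRamesh}.

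\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Delete rows and columns with fewer than $d$ remaining ones for as long as possible. By the minimality of $d$, a non-empty submatrix survives. If its larger dimension is $\ell$, it contains $p\ge d\ell$ ones. Let $\bv{A}$ have independent standard Gaussians in these $p$ positions and zeros elsewhere.

Fix the algorithm's random choices. Each query reveals at most $\ell$ linear functions of the $p$ Gaussians, and these functions are determined by the earlier responses. Given the responses to $q<d$ queries, $\bv{A}$ is thus a non-degenerate Gaussian on an affine space of dimension at least $p-q\ell\ge1$, so it equals the output with probability zero. By Fubini's theorem, some fixed $\bv{A}$ supported on $\bv{S}$ is recovered with probability zero over the algorithm's random choices.
\end{proof}

\section{Near-Optimal Sparse Matrix Approximation}
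\label{sec:approximation}
We now turn to Problem~\ref{prob:approximation}. The only property of degeneracy that we need is that
\begin{align}
\label{eq:split}
\bv{S}=\bv{R}+\bv{C},
\end{align}
where $\bv{R}$ and $\bv{C}$ are binary, $\bv{R}$ has at most $d$ ones per row, and $\bv{C}$ has at most $d$ ones per column. To see this, carry out the deletions of Definition~\ref{def:degen}. When a row is deleted, put its remaining ones in $\bv{R}$. When a column is deleted, put its remaining ones in $\bv{C}$.

Products on the right can estimate the entries in $\bv{R}$, and products on the left those in $\bv{C}$.

\begin{lemma}
\label{lem:variance}
Let $\bv{Z}\in\R^{n\times q}$ and $\bv{W}\in\R^{m\times q}$ be CountSketches, and define
\begin{align}
\label{eq:estimator}
\cT(\bv{X})=\bv{R}\circ(\bv{X}\bv{Z}\bv{Z}^T)+\bv{C}\circ(\bv{W}\bv{W}^T\bv{X}).
\end{align}
For every fixed $\bv{X}\in\R^{m\times n}$, we have $\E\|\cT(\bv{X})-\bv{S}\circ\bv{X}\|_F^2\le\frac{2d}{q}\|\bv{X}\|_F^2$.
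\end{lemma}
\begin{proof}
If $R_{i,j}=1$, the error in position $(i,j)$ is
\begin{align*}
(\bv{X}\bv{Z}\bv{Z}^T)_{i,j}-X_{i,j}=\sum_{l\ne j}\sigma_j\sigma_l\cdot\mathbf{1}[h(l)=h(j)]\cdot X_{i,l}.
\end{align*}
The random signs make these terms uncorrelated with mean zero, so the expected squared error is $\frac1q\sum_{l\ne j}X_{i,l}^2$. Each row has at most $d$ such positions, so together they contribute at most $\frac dq\|\bv{X}\|_F^2$. By transposition, the same is true of the positions in $\bv{C}$. There is no error outside $\bv{S}$.
\end{proof}

The estimate $\cT(\bv{A})$ is not good enough by itself, since its error scales with all of $\bv{A}$ and not just the part outside $\bv{S}$. Algorithm~\ref{alg:main} therefore applies the estimator again and again to the residual. The mean squared error caused by $\bv{S}\circ\bv{A}$ then halves in each round. Because $\bv{S}\circ\bv{A}$ can be arbitrarily large, it may seem that no fixed number of rounds will do. But the algorithm is linear, so it suffices to follow one unit entry at a time, and the squared error caused by a unit entry is an \emph{integer}. Once it is below one, it is zero.

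\begin{algorithm}[ht]
\caption{Sparse Matrix Approximation by Iterative Refinement}
\label{alg:main}
\begin{algorithmic}[1]
\Require Pattern $\bv{S}=\bv{R}+\bv{C}$ as in \eqref{eq:split}, matvec access to $\bv{A}$, and $\epsilon,\delta\in(0,1)$.
\Ensure A matrix $\tilde{\bv{B}}$ supported on $\bv{S}$.
\State Set $k\gets\lceil\log_2(2\,\nnz(\bv{S})/\delta)\rceil$ and $\bv{B}_0\gets\bv{0}$.
\State Set $q_t\gets4d$ for $t<k$, and $q_k\gets\lceil4d/(\epsilon\delta)\rceil$.
\For{$t=1,\ldots,k$}
\State Draw fresh CountSketches $\bv{Z}_t,\bv{W}_t$ with $q_t$ columns, defining $\cT_t$ by \eqref{eq:estimator}.
\State $\bv{B}_t\gets\bv{B}_{t-1}+\cT_t(\bv{A}-\bv{B}_{t-1})$. \Comment{Queries only $\bv{A}\bv{Z}_t$ and $\bv{A}^T\bv{W}_t$.}
\EndFor
\State \Return $\tilde{\bv{B}}=\bv{B}_k$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We begin with the cost of Algorithm~\ref{alg:main}. Since $\bv{B}_{t-1}$ is known explicitly, the only queries are $\bv{A}\bv{Z}_t$ and $\bv{A}^T\bv{W}_t$, which are non-adaptive. Using $\nnz(\bv{S})\le mn$ and $\log_2(1/\delta)\le1/\delta$, their number is $2\sum_tq_t=O(d\log(m+n)+\frac{d}{\epsilon\delta})$. The running time is polynomial in $m$, $n$, and $q_k$. We may assume $q_k<n$, since otherwise we can afford to read all $n$ columns of $\bv{A}$.

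To bound the error, let $\cL(\bv{X})$ denote the algorithm's output when its input is $\bv{X}$. For every outcome of the sketches, each $\cT_t$ is linear and maps integer matrices to integer matrices, so the same holds for $\cL$.

Consider the run on any fixed input $\bv{X}$, and let $e_t=\E\|\bv{B}_t-\bv{S}\circ\bv{X}\|_F^2$. Every iterate is supported on $\bv{S}$, so the residual $\bv{Y}=\bv{X}-\bv{B}_{t-1}$ satisfies
\begin{align*}
\bv{B}_t-\bv{S}\circ\bv{X}&=\cT_t(\bv{Y})-\bv{S}\circ\bv{Y},\\
\|\bv{Y}\|_F^2&=\|\bv{B}_{t-1}-\bv{S}\circ\bv{X}\|_F^2+\|\bv{X}-\bv{S}\circ\bv{X}\|_F^2.
\end{align*}
As $\cT_t$ is independent of $\bv{Y}$, Lemma~\ref{lem:variance} gives
\begin{align}
\label{eq:recurrence}
e_t\le\frac{2d}{q_t}\left(e_{t-1}+\|\bv{X}-\bv{S}\circ\bv{X}\|_F^2\right),\qquad\text{where }\frac{2d}{q_t}\le\frac12.
\end{align}
We apply this recurrence to two kinds of input.

\medskip
\noindent\textbf{On the pattern.} Let $\bv{X}$ have a single one, in a position of $\bv{S}$, and zeros elsewhere. Then $e_0=1$, and \eqref{eq:recurrence} gives $e_k\le2^{-k}$. Since $\|\cL(\bv{X})-\bv{X}\|_F^2$ is a non-negative integer with mean $e_k$, it is non-zero with probability at most $2^{-k}$. By a union bound, $\cL$ fixes all $\nnz(\bv{S})$ of these matrices, except with probability $\nnz(\bv{S})\cdot2^{-k}\le\delta/2$. When it does, linearity gives
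\begin{align}
\label{eq:on}
\cL(\bv{S}\circ\bv{A})=\bv{S}\circ\bv{A}.
\end{align}

\noindent\textbf{Off the pattern.} Now let the input be $\bv{N}=\bv{A}-\bv{S}\circ\bv{A}$. Then $\bv{S}\circ\bv{N}=\bv{0}$ and $e_0=0$, so induction on \eqref{eq:recurrence} gives $e_t\le\|\bv{N}\|_F^2$ for all $t$. In the last round we get $\E\|\cL(\bv{N})\|_F^2=e_k\le\frac{4d}{q_k}\|\bv{N}\|_F^2\le\epsilon\delta\|\bv{N}\|_F^2$. By Markov's inequality, except with probability $\delta/2$,
\begin{align}
\label{eq:off}
\|\cL(\bv{N})\|_F^2\le2\epsilon\|\bv{N}\|_F^2.
\end{align}

With probability at least $1-\delta$, both \eqref{eq:on} and \eqref{eq:off} hold. In that case $\tilde{\bv{B}}=\cL(\bv{A})=\bv{S}\circ\bv{A}+\cL(\bv{N})$. Since $\bv{N}$ and $\cL(\bv{N})$ have disjoint supports,
\[
\|\bv{A}-\tilde{\bv{B}}\|_F^2=\|\bv{N}\|_F^2+\|\cL(\bv{N})\|_F^2\le(1+2\epsilon)\|\bv{N}\|_F^2\le(1+\epsilon)^2\|\bv{A}-\bv{S}\circ\bv{A}\|_F^2.\qedhere
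\]
\end{proof}

\section{Conclusion and Future Directions}
The degeneracy bound for sparse matrix approximation follows from a variance calculation, linearity, and integrality. For constant $\delta$ and $\epsilon\le1/\log(m+n)$, Theorem~\ref{thm:upper} uses $O(d/\epsilon)$ queries, so in that range it removes the logarithmic factor, as Musco and Ramesh suggested might be possible. We do not know whether $O(d/\epsilon)$ queries suffice for every $\epsilon$. In our proof the dimension enters the query count only through the union bound behind \eqref{eq:on}, which is a statement about exact recovery. Exact recovery by itself takes just $2d$ Gaussian queries and succeeds with probability one \cite{MuscoRamesh}. Can a method that cheap also be made stable against the entries outside the pattern?

\end{document}
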